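\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\upshape(\roman*),leftmargin=2.6em}
\newcommand\dn{\searrow}
\newcommand\fw{{\rightarrow}}
\newcommand\bw{{\leftarrow}}
\let\leq\leqslant
\let\geq\geqslant

\title{Induced paths in oriented graphs with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An oriented graph $H$ is $\chi$-bounding if the oriented graphs with no induced copy of $H$ have chromatic number bounded in terms of their clique number.
The problem of deciding which oriented paths have this property goes back to Gyárfás (1989).
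Of the four orientations of the four-vertex path, two fail to have it, by constructions of Gyárfás and of Kierstead and Trotter, and the other two have it, by a theorem of Chudnovsky, Scott, and Seymour (2019).

We solve the problem for paths of all lengths: an oriented path is $\chi$-bounding if and only if it is a subpath of the five-vertex path $\bw\fw\fw\bw$.
The main step is the proof that $\bw\fw\fw\bw$ is $\chi$-bounding.
It also gives a new proof of the theorem on four-vertex paths, and it confirms the conjecture of Aboulker, Charbit, and Naserasr on the dichromatic number for this five-vertex path and every clique number.
\end{abstract}

\maketitle

\section{Introduction}

Which induced subgraphs must appear in a graph whose chromatic number $\chi$ is much larger than its clique number $\omega$?
Since there are graphs with large girth and large chromatic number~\cite{Erd59}, only forests can be forced.
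Gyárfás~\cite{Gya75} and Sumner~\cite{Sum81} conjectured that every forest is forced; see~\cite{SS20} for a survey.

The question changes considerably when the edges have directions.
An \emph{oriented graph} is a finite simple graph with a direction assigned to every edge, and its chromatic number and clique number are those of the underlying graph.
It is \emph{$H$-free} if none of its induced subgraphs is isomorphic to the oriented graph $H$.
We call $H$ \emph{$\chi$-bounding} if there is a function $f$ such that $\chi(G)\leq f(\omega(G))$ for every $H$-free oriented graph $G$.
Again only oriented forests can be $\chi$-bounding, but now even some very short paths are not.
We describe an oriented path by listing the directions of its arcs.

\begin{theorem}[Gyárfás \cite{Gya89}; Kierstead and Trotter \cite{KT92}]
\label{thm:known}
For\/ $H=\fw\bw\fw$ and for\/ $H=\fw\fw\fw$, there are triangle-free\/ $H$-free oriented graphs with arbitrarily large chromatic number.
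\end{theorem}

Kierstead and Rödl~\cite{KR96} asked about oriented stars and about the other orientations of the four-vertex path, $\bw\fw\fw$ and $\fw\fw\bw$.
Aboulker et~al.~\cite{ABB+18} began a systematic study of which oriented graphs are $\chi$-bounding, and they conjectured a positive answer in both cases.
Chudnovsky, Scott, and Seymour~\cite{CSS19} proved both conjectures.
This settled the paths with at most four vertices.
It left longer paths undecided, because paths of every length can be oriented so as to avoid the two obstructions of Theorem~\ref{thm:known}.

\subsection*{Our contribution}

Throughout the paper, $P$ denotes the five-vertex path $\bw\fw\fw\bw$.
Our main result is the following.

\begin{theorem}
\label{thm:P}
The oriented path\/ $P$ is\/ $\chi$-bounding.
\end{theorem}

The path $P$ contains both $\bw\fw\fw$ and $\fw\fw\bw$.
So Theorem~\ref{thm:P} implies the result of~\cite{CSS19} on four-vertex paths, which our proof does not use.
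A short construction shows that no further path is $\chi$-bounding, and this completes the classification.

\begin{theorem}
\label{thm:paths}
An oriented path is\/ $\chi$-bounding if and only if it is isomorphic to a subpath of\/ $P$.
More generally, a disjoint union of oriented paths is\/ $\chi$-bounding if and only if each of its components is isomorphic to a subpath of\/ $P$.
\end{theorem}

The \emph{dichromatic number} of an oriented graph is the least number of parts in a partition of the vertices into sets inducing no directed cycle.
Aboulker, Charbit, and Naserasr~\cite{ACN21} conjectured that for every oriented forest $H$, the $H$-free oriented graphs have dichromatic number bounded in terms of the clique number.
Cook et~al.~\cite{CMP+23} proved this for all orientations of the four-vertex path.
The triangle-free case is treated in~\cite{AACT24} for the directed six-vertex path and in~\cite{Five26} for orientations of five-vertex trees.
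The conjecture has recently been disproved for a tree with eleven vertices~\cite{Counter26}, so the question is now for which forests it holds.
As the dichromatic number is at most $\chi$, Theorem~\ref{thm:P} gives a positive case for all clique numbers.

\begin{corollary}
The dichromatic number of\/ $P$-free oriented graphs is bounded by a function of their clique number.
\end{corollary}

\section{Overview}
\label{sec:overview}

Let $[n]=\{1,\ldots,n\}$.
We write $u\to v$ if there is an arc from $u$ to $v$.
The sets of neighbors, out-neighbors, and in-neighbors of $v$ are $N(v)$, $N^+(v)$, and $N^-(v)$.
Adjacency, cliques, and independent sets refer to the underlying graph.
Two sets of vertices are \emph{anticomplete} if they are disjoint and no arc joins them.
For $A\subseteq V(G)$, we abbreviate $\chi(G[A])$ and $\omega(G[A])$ to $\chi(A)$ and $\omega(A)$.
The \emph{reverse} of $G$ is obtained by reversing all arcs.
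Note that $P$ is isomorphic to its reverse.

\subsection{Obstructions}

Besides the two paths of Theorem~\ref{thm:known}, we need to rule out one more path and its reverse.
We do so with a variant of the shift graphs of Erdős and Hajnal~\cite{EH68} in which the vertices are sequences of varying length.

\begin{proposition}
\label{prop:obstruction}
For\/ $H=\bw\bw\fw\fw$ and for\/ $H=\fw\fw\bw\bw$, there are triangle-free\/ $H$-free oriented graphs with arbitrarily large chromatic number.
\end{proposition}

\begin{proof}
By reversal, it suffices to treat $H=\bw\bw\fw\fw$.
The vertices of $G_n$ are the increasing sequences in $[n]$ of length at least $2$, and its arcs are
\[(a_1,\ldots,a_r)\to(a_2,\ldots,a_s)\qquad\text{for }3\leq s\leq r.\]
Among three pairwise adjacent vertices, the one with the least first entry would have arcs to the other two.
However, out-neighbors of a common vertex have the same first entry, so they are non-adjacent.
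Thus $G_n$ is triangle-free.
Of any two out-neighbors of a vertex, one is a prefix of the other, and if $x$ is a prefix of $y$, then $N^+(x)\subseteq N^+(y)$.
Thus $G_n$ is $H$-free.

Color the vertices of $G_n$ with $k$ colors.
Assign to each increasing sequence of length $k+2$ the list of colors of its $k+1$ prefixes of length at least $2$.
If $n$ is large, then Ramsey's theorem gives $a_1<\cdots<a_{k+3}$ such that $(a_1,\ldots,a_{k+2})$ and $(a_2,\ldots,a_{k+3})$ have the same list.
Some color occurs in this list for two lengths $s<r$.
Then the arc $(a_1,\ldots,a_r)\to(a_2,\ldots,a_{s+1})$ is monochromatic, so $\chi(G_n)>k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Mark an inner vertex of an oriented path by $\mathsf S$ if it is a source or a sink, and by $\mathsf T$ otherwise.
Induced subgraphs of $\chi$-bounding oriented graphs are $\chi$-bounding.
Hence, by Theorem~\ref{thm:known} and Proposition~\ref{prop:obstruction}, the word of marks of a $\chi$-bounding path has none of $\mathsf{SS}$, $\mathsf{TT}$, $\mathsf{TST}$ as a factor.
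So it is a factor of $\mathsf{STS}$, and the paths with such words are exactly the subpaths of $P$.
Conversely, these are $\chi$-bounding by Theorem~\ref{thm:P}.

For the second statement, it remains to recall why the disjoint union $H$ of $\chi$-bounding oriented graphs $H_1$ and $H_2$ is $\chi$-bounding.
Let $G$ be $H$-free, and use induction on $\omega(G)$.
We may assume that $G$ has an induced copy of $H_1$.
The neighborhood of each vertex of this copy has smaller clique number and so has bounded chromatic number.
The vertices anticomplete to the copy induce an $H_2$-free graph.
\end{proof}

\subsection{The induction}

Let $\omega^+(G)$ and $\omega^-(G)$ be the maxima of $\omega(N^+(v))$ and $\omega(N^-(v))$ over $v\in V(G)$, both being $0$ if $G$ has no vertices.
Let
\[\sigma(G)=\omega(G)+\omega^+(G)+\omega^-(G).\]
For an integer $\tau\geq 1$, we call $G$ \emph{$\tau$-tight} if it is $P$-free and $\chi(A)\leq\tau$ for every $A\subseteq V(G)$ with $\sigma(G[A])<\sigma(G)$.
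None of $\omega$, $\omega^+$, $\omega^-$ increases on passing to an induced subgraph.
So in a $\tau$-tight graph, a decrease in any one of them gives chromatic number at most $\tau$.
In particular, $\chi(N(v))\leq\tau$ for every vertex $v$.
The reverse of a $\tau$-tight graph is $\tau$-tight.

\begin{lemma}
\label{lem:main}
For all\/ $k\geq 2$ and\/ $\tau\geq 1$, there is\/ $c$ such that every\/ $\tau$-tight oriented graph\/ $G$ with\/ $\omega(G)=k$ satisfies\/ $\chi(G)\leq c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Since $\sigma(G)\leq 3\omega(G)$, it suffices to show that for every $s\geq 1$, the $P$-free oriented graphs with $\sigma\leq s$ have bounded chromatic number.
For $s=1$, they have no arcs.
If $\tau$ is a bound for $s-1$, then every $P$-free $G$ with $\sigma(G)\leq s$ is $\tau$-tight.
Either $G$ has no arcs, or Lemma~\ref{lem:main} applies with some $k\in\{2,\ldots,s\}$.
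\end{proof}

\subsection{Anchored sets}

An \emph{anchored set} in $G$ is a set $C\subseteq V(G)$ together with a partition of $C$ into independent sets $U_1,\ldots,U_m$, called \emph{classes}, and vertices $q_i,q'_i\in V(G)\setminus C$ for $i\in[m]$, such that
\begin{itemize}
\item for every $i$, we have $U_i\cup\{q'_i\}\subseteq N^+(q_i)$, and $q'_i$ has no neighbor in $U_i$;
\item for all $i<j$, the set $\{q_i,q'_i\}$ is anticomplete to $U_j\cup\{q_j\}$.
\end{itemize}
For $v\in U_i$, let $q(v)=q_i$ and $q'(v)=q'_i$.
We write $u\prec v$ if $u\in U_i$ and $v\in U_j$ with $i<j$.
Any two adjacent vertices of $C$ are comparable in $\prec$.
An arc $u\to v$ within $C$ is \emph{descending} if $v\prec u$, and we then write $u\dn v$.

\begin{lemma}
\label{lem:anchor}
Let\/ $G$ be\/ $\tau$-tight with\/ $\omega(G)=k\geq 2$.
Then\/ $G$ or its reverse has an anchored set\/ $C$ with\/ $\chi(G)\leq 4k+72k^2\tau\,\chi(C)$.
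\end{lemma}

We prove this in Section~\ref{sec:anchor} by a version of the path argument of Gyárfás~\cite{Gya87} that grows a sequence of cliques in two directions.

In an anchored set, every vertex has an in-neighbor that is non-adjacent to all later vertices.
The next lemma provides out-neighbors with a similar property along descending arcs.
It can be applied repeatedly, because its output is a subset of its input.

\begin{lemma}
\label{lem:peel}
Let\/ $G$ be\/ $\tau$-tight with\/ $\omega(G)=k\geq 2$, and let\/ $C$ be an anchored set in\/ $G$.
There is a set\/ $D\subseteq C$ with\/ $\chi(C\setminus D)\leq\tau$ such that the following holds.
For every\/ $A\subseteq D$, there are
\begin{itemize}
\item a set\/ $B\subseteq A$ with\/ $\chi(A)\leq\tau+2k^2\tau\,\chi(B)$,
\item a map\/ $\lambda\colon B\to A\setminus B$ with\/ $v\dn\lambda(v)$ for all\/ $v\in B$, and
\item sets\/ $X(v)\subseteq A$ with\/ $|X(v)|<k$ for all\/ $v\in B$,
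\end{itemize}
such that whenever\/ $u,v\in B$, $u\dn v$, and\/ $v$ is non-adjacent to\/ $\lambda(u)$, we have:
\begin{enumerate}
\item\label{peel:order} $\lambda(u)\prec v$;
\item\label{peel:private} if\/ $w\in B$, $v\dn w$, and\/ $w$ is non-adjacent to\/ $\lambda(v)$, then\/ $\lambda(u)\prec w$ and\/ $\lambda(u)$ is non-adjacent to\/ $w$;
\item\label{peel:escape} there is\/ $x\in X(v)$ with\/ $v\dn x$ that is adjacent to neither\/ $u$ nor\/ $\lambda(u)$.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:peel} in Section~\ref{sec:peel}.
Its last property produces an induced path $\lambda(u)\leftarrow u\to v\to x$, so we only need one more in-neighbor of $x$ to obtain $P$.
The difficulty is that this in-neighbor may be adjacent to $\lambda(u)$.
In Section~\ref{sec:main}, we iterate the lemma to obtain many vertices that can serve as either end of $P$.
They cannot form a clique, and this yields Lemma~\ref{lem:main}.

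\section{Finding an anchored set}
\label{sec:anchor}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
We remove the vertices of $G$ in steps.
Let $R_1=V(G)$.
In step $i$, given the set $R_i$ of remaining vertices, we choose two possibly empty cliques $K_i^+$ and $K_i^-$ of $G$ and put
\[S_i=K_i^+\cup K_i^-,\qquad W_i=R_i\cap\Bigl(S_i\cup\bigcup_{v\in S_i}N(v)\Bigr),\qquad R_{i+1}=R_i\setminus W_i.\]
Every tournament has a directed Hamiltonian path, and we fix one in each non-empty clique that we choose.
Let $z_i^+$ be the last vertex of the path in $K_i^+$, and let $z_i^-$ be the first vertex of the path in $K_i^-$.

To choose the cliques in step $i$, let
\[Z_i^+=W_{i-1}\cap N^+(z_{i-1}^+),\qquad Z_i^-=W_{i-1}\cap N^-(z_{i-1}^-),\]
where a set is empty if the vertex in its definition does not exist, as for $i=1$.
\begin{itemize}
\item If $Z_i^+\cup Z_i^-\neq\emptyset$, let $K_i^+$ and $K_i^-$ be inclusion-maximal cliques in $Z_i^+$ and $Z_i^-$, respectively.
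\item Otherwise, if $R_i\neq\emptyset$, pick $z\in R_i$ and let $K_i^+=K_i^-=\{z\}$. We call this step a \emph{restart}.
\item Otherwise, stop.
\end{itemize}
If $W_i=\emptyset$, then the process restarts or stops at step $i+1$, and every restart removes a vertex.
So the process stops, and the sets $W_i$ partition $V(G)$.
Let $S_i=\emptyset$ for all indices at which it has not been defined, and let $S=\bigcup_iS_i$.

By construction, $S_i$ is anticomplete to $R_j$ for $j>i$, and $S_j\subseteq R_{j-1}$ for $j\geq 2$.
Hence $S_i$ and $S_j$ are anticomplete when $j\geq i+2$.
As $|S_i|\leq 2k$, this gives $\chi(S)\leq 4k$.

We claim that for every $v\in W_i\setminus S$, there are $q\in S_i$ and $q'\in S_{i-1}\cup S_i\cup S_{i+1}$ such that $q'$ is non-adjacent to $v$ and
\[\text{either}\quad v\leftarrow q\to q'\quad\text{or}\quad v\to q\leftarrow q'.\]
We call the pair $(q,q')$ \emph{outward} in the first case and \emph{inward} in the second.

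If $z_i^+\to v$, then $v\in Z_{i+1}^+\setminus K_{i+1}^+$.
By maximality, $v$ has a non-neighbor $q'\in K_{i+1}^+$, and $(z_i^+,q')$ is an outward pair.
Symmetrically, if $v\to z_i^-$, we obtain an inward pair.
Suppose that neither case occurs.
Since $v$ has a neighbor in $S_i$, step $i$ is not a restart.
By the symmetry of the construction under reversal, we may assume that $v$ has a neighbor in $K_i^+$.
If $v\to q$ for some $q\in K_i^+$, then $(q,z_{i-1}^+)$ is an inward pair, because $z_{i-1}^+\to q$ and $v\in R_i$.
Otherwise, all neighbors of $v$ in $K_i^+$ are in-neighbors, and $z_i^+$ is not among them.
The last of them on the Hamiltonian path and its successor form an outward pair.
This proves the claim.

For fixed $i$, there are at most $12k^2$ possible pairs $(q,q')$, and $\chi(N(q))\leq\tau$.
So $W_i\setminus S$ splits into at most $12k^2\tau$ independent sets, in each of which all vertices use the same pair.
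Number these sets.
Label each $v\in W_i\setminus S$ by the residue of $i$ modulo $3$, the number of its set, and whether its pair is outward or inward.
There are at most $72k^2\tau$ labels, so the set $C$ of vertices with some fixed label satisfies $\chi(V(G)\setminus S)\leq 72k^2\tau\,\chi(C)$.
After reversing $G$ if necessary, the pairs used by $C$ are outward.

Take the non-empty sets $C\cap W_i$, in order, as the classes, and take their pairs as the required vertices outside $C$.
The first condition on an anchored set holds by the claim.
The second holds because for $j\geq i+3$, the set $W_j\cup S_j\subseteq R_{i+2}$ is anticomplete to $S_{i-1}\cup S_i\cup S_{i+1}$.
\end{proof}

\section{Private out-neighbors}
\label{sec:peel}

In this section, $G$ is $\tau$-tight with $\omega(G)=k\geq 2$, and $C$ is an anchored set in $G$.
We begin with two consequences of excluding $P$.

\begin{lemma}
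\label{lem:in}
Let\/ $x,v\in C$ with\/ $x\to v$ and\/ $x\prec v$.
Let\/ $u$ be an in-neighbor of\/ $v$ such that either\/ $u=q(v)$, or\/ $u\in C$ and\/ $x\prec u$.
Then\/ $x$ is adjacent to\/ $u$.
\end{lemma}

\begin{proof}
The set $\{q(x),q'(x)\}$ is anticomplete to $\{u,v\}$, and $q'(x)$ is non-adjacent to $x$.
So $xu$ is the only possible chord of the path $q'(x)\leftarrow q(x)\to x\to v\leftarrow u$.
\end{proof}

\begin{lemma}
\label{lem:out}
Let\/ $v,y\in C$ be distinct and non-adjacent, and let\/ $x\in C$ with\/ $v\dn x$ and\/ $x\prec y$.
Let\/ $u$ be a common in-neighbor of\/ $v$ and\/ $y$ that is non-adjacent to\/ $x$, such that either\/ $u=q(v)=q(y)$, or\/ $u\in C$ and\/ $x\prec u$.
Then\/ $y\dn x$.
\end{lemma}

\begin{proof}
The set $\{q(x)\}$ is anticomplete to $\{u,v,y\}$.
So $xy$ is the only possible chord of the path $y\leftarrow u\to v\to x\leftarrow q(x)$, and thus $x$ and $y$ are adjacent.
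If $x\to y$, then Lemma~\ref{lem:in}, applied to the in-neighbors $x$ and $u$ of $y$, makes $x$ adjacent to $u$.
Hence $y\to x$.
\end{proof}

Let $D$ be the union of those classes $U_i$ for which there is a vertex $x_i\in C$ with $v\dn x_i$ for all $v\in U_i$.

\begin{lemma}
\label{lem:D}
We have\/ $\chi(C\setminus D)\leq\tau$.
\end{lemma}

\begin{proof}
It suffices to show that every $k$-clique $K\subseteq C$ meets $D$.
Let $v$ be the $\prec$-greatest vertex of $K$, say $v\in U_i$.
Since $\omega(G)=k$, the vertex $q_i$ has a non-neighbor $x\in K$, and $x\prec v$.
Lemma~\ref{lem:in} excludes $x\to v$, so $v\dn x$.
Lemma~\ref{lem:out} with $u=q_i$ gives $y\dn x$ for every other $y\in U_i$.
Thus $v\in D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
We use the set $D$ defined above.
Let $A\subseteq D$.
Go through the vertices of $A$ in an order extending $\prec$, and put a vertex into a set $L$ if it has no descending arc to a vertex already in $L$.
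Then $L$ spans no descending arc, and every vertex of $A'=A\setminus L$ has a descending arc into $L$.
(This is the usual construction of the kernel of an acyclic digraph.)

For $v\in L$, every in-neighbor $x$ of $v$ in $L$ satisfies $x\prec v$, so it is adjacent to $q(v)$ by Lemma~\ref{lem:in}.
Hence $\omega^-(G[L])<\omega^-(G)$, which gives $\chi(L)\leq\tau$.

For $v\in A'$, let $\lambda(v)$ be a $\prec$-minimal out-neighbor of $v$ in $L$.
Then $v\dn\lambda(v)$, and
\begin{equation}
\label{eq:min}
\text{$v$ has no out-neighbor $x\in L$ with $x\prec\lambda(v)$.}
\end{equation}
We give each vertex of $A'$ three labels $\alpha$, $\beta$, and $\gamma$.

\medskip\noindent\emph{The first label.}
Let $Y_i=\{v\in A'\colon\lambda(v)\in U_i\}$.
We show that $\chi(Y_i)\leq 2\tau$.
If $Y_i\neq\emptyset$, then $U_i\subseteq D$, so the vertex $x_i$ exists, and $x_i\prec v$ for all $v\in Y_i$.
Let $Y'_i=Y_i\setminus N(x_i)$, and consider an arc $u\to y$ within $Y'_i$.
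If $y$ were non-adjacent to $\lambda(u)$, then Lemma~\ref{lem:out} with $v=\lambda(u)$ and $x=x_i$ would give $y\to x_i$, which is false.
So all out-neighbors of $u$ in $Y'_i$ are adjacent to the out-neighbor $\lambda(u)$ of $u$.
Therefore $\omega^+(G[Y'_i])<\omega^+(G)$, and
\[\chi(Y_i)\leq\chi(Y'_i)+\chi(N(x_i))\leq 2\tau.\]
The sets $Y_i$ partition $A'$.
Let $\alpha\colon A'\to[2\tau]$ be a map that properly colors each of them.

\medskip\noindent\emph{The second label.}
Call a descending arc $u\dn v$ within $A'$ \emph{bad} if $\lambda(v)\prec\lambda(u)$ and $\lambda(v)\to u$.
Suppose that $u_0\dn u_1\dn\cdots\dn u_k$ is a path of bad arcs.
For $i<j$, we have $\lambda(u_j)\prec\lambda(u_i)\prec u_i$, and we show by downward induction on $i$ that $\lambda(u_j)\to u_i$.
For $i=j-1$, this holds by definition.
For $i<j-1$, Lemma~\ref{lem:in}, applied to the in-neighbors $\lambda(u_j)$ and $u_i$ of $u_{i+1}$, shows that they are adjacent, and \eqref{eq:min} determines the direction.
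Thus $\lambda(u_k)\prec\cdots\prec\lambda(u_1)$ are in-neighbors of $u_0$ preceding $u_0$.
By Lemma~\ref{lem:in}, they form a clique of size $k+1$ together with $u_0$, a contradiction.

So the maximum number $\beta(v)$ of arcs in a directed path of bad arcs starting at $v\in A'$ lies in $\{0,\ldots,k-1\}$.
Descending arcs form no directed cycle, so $\beta(u)>\beta(v)$ for every bad arc $u\dn v$.

\medskip\noindent\emph{The third label.}
For $u,v\in A'$, write $u\rhd v$ if $v\prec u$ and $\lambda(u)\prec\lambda(v)$.
This relation is transitive.
For $v\in A'$, let $X(v)$ be a largest clique in $\{x\in A'\cap N(v)\colon v\rhd x\}$, and let $\gamma(v)=|X(v)|\in\{0,\ldots,k-1\}$.

\medskip
There are $2k^2\tau$ possible triples of labels.
Among the sets of vertices of $A'$ with a given triple, let $B$ be one with the largest chromatic number.
Then $\chi(A)\leq\tau+2k^2\tau\,\chi(B)$.
We verify \ref{peel:order}--\ref{peel:escape} for $B$ and the restrictions of $\lambda$ and $X$ to $B$.

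Let $u,v\in B$ be such that $u\dn v$ and $v$ is non-adjacent to $\lambda(u)$.
We first show that
\begin{equation}
\label{eq:mono}
\lambda(u)\prec\lambda(v).
\end{equation}
Since $\alpha(u)=\alpha(v)$, the vertices $\lambda(u)$ and $\lambda(v)$ lie in different classes.
Suppose that $\lambda(v)\prec\lambda(u)$.
There is no arc $u\to\lambda(v)$ by \eqref{eq:min}, and there is no arc $\lambda(v)\to u$ because $\beta(u)=\beta(v)$.
Now Lemma~\ref{lem:out} with $y=\lambda(u)$ and $x=\lambda(v)$ gives a descending arc within $L$, a contradiction.
This proves \eqref{eq:mono}, and \ref{peel:order} follows as $\lambda(v)\prec v$.

Next, we show that for every $x\in A'$,
\begin{equation}
\label{eq:private}
\text{if $v\dn x$ and $\lambda(v)\prec\lambda(x)$, then $\lambda(u)\prec x$ and $\lambda(u)$ is non-adjacent to $x$.}
\end{equation}
By \eqref{eq:mono}, we have $\lambda(u)\prec\lambda(x)\prec x$, so \eqref{eq:min} excludes $x\to\lambda(u)$.
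If $\lambda(u)\to x$, then Lemma~\ref{lem:in}, applied to the in-neighbors $\lambda(u)$ and $v$ of $x$, makes them adjacent, contrary to our assumption.
This proves \eqref{eq:private}.

For \ref{peel:private}, apply \eqref{eq:mono} to the arc $v\dn w$, and then apply \eqref{eq:private} with $x=w$.

For \ref{peel:escape}, note that $u\rhd v$ by \eqref{eq:mono}.
If $u$ were adjacent to every vertex of $X(v)$, then the clique $X(v)\cup\{v\}$ would show that $\gamma(u)>\gamma(v)$.
So some $x\in X(v)$ is non-adjacent to $u$.
Since $x\prec v\prec u$, Lemma~\ref{lem:in} excludes $x\to v$, and hence $v\dn x$.
As $v\rhd x$, it follows from \eqref{eq:private} that $x$ is non-adjacent to $\lambda(u)$.
\end{proof}

\section{Main result}
\label{sec:main}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Choose $m$ large in terms of $k$, and then $n$ large in terms of $m$ and $k$, as required for the applications of Ramsey's theorem below.
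Let $G$ be $\tau$-tight with $\omega(G)=k$.
After reversing $G$ if necessary, take $C$ from Lemma~\ref{lem:anchor} and $D$ from Lemma~\ref{lem:peel}.
Let $B_0=D$.
For $j=1,\ldots,n$, apply Lemma~\ref{lem:peel} with $A=B_{j-1}$ to obtain
\[B_j\subseteq B_{j-1},\qquad\lambda_j\colon B_j\to B_{j-1}\setminus B_j,\qquad X_j(v)\quad\text{for }v\in B_j.\]
Fix an enumeration of each set $X_j(v)$.
Call an arc $u\dn v$ \emph{$j$-good} if $u,v\in B_j$ and $v$ is non-adjacent to $\lambda_j(u)$.
These are the arcs to which the $j$th application of the lemma refers.

We prove that $B_n=\emptyset$.
This suffices: with $c_0=0$ and $c_{j+1}=\tau+2k^2\tau c_j$, we then have $\chi(D)\leq c_n$, and so
\[\chi(G)\leq 4k+72k^2\tau(\tau+c_n).\]
Suppose for a contradiction that there is a vertex $w_0\in B_n$.

\medskip\noindent\emph{Step 1: two levels of vertices.}
For a set $\{\ell_1>\cdots>\ell_k\}\subseteq[n]$, define $w_i=\lambda_{\ell_i}(w_{i-1})$ for $i\in[k]$.
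This is possible because $w_i\in B_{\ell_i-1}$ and the sets $B_j$ are nested.
The $k+1$ vertices of the path $w_0\dn\cdots\dn w_k$ do not form a clique.
Choose $s<r$ with $w_s$ and $w_r$ non-adjacent and $r-s$ minimum.
Then $s\leq r-2$, and $w_s$ is adjacent to $w_{r-1}$.

By Ramsey's theorem, there is a set $H\subseteq[n]$ of size $m+k$ all of whose $k$-element subsets give the same pair $(s,r)$.
Let $\ell_1>\cdots>\ell_{r-2}$ be the $r-2$ greatest elements of $H$.
They determine the vertices $u=w_s$ and $p=w_{r-2}$, which may coincide.
Let $I$ consist of the next $m$ greatest elements of $H$.
We have $p\in B_a$ for all $a\in I$.
For $a,b\in I$, define
\[z(a)=\lambda_a(p)\in B_{a-1}\setminus B_a,\qquad y(a,b)=\lambda_b(z(a))\in B_{b-1}\setminus B_b\quad\text{if }a>b.\]
There are $k-r+2$ elements of $H$ below $I$.
So both $(\ell_1,\ldots,\ell_{r-2},a)$ and $(\ell_1,\ldots,\ell_{r-2},a,b)$ extend to decreasing sequences of length $k$ in $H$.
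Therefore
\begin{equation}
\label{eq:levels}
\text{every $z(a)$ is adjacent to $u$ and satisfies $z(a)\prec u$, and no $y(a,b)$ is adjacent to $u$.}
\end{equation}

\medskip\noindent\emph{Step 2: uniform adjacencies.}
Consider the following questions about decreasing tuples of elements of $I$.
\begin{enumerate}[label=\upshape(Q\arabic*),leftmargin=3.2em]
\item\label{q:z} For $a>b$: is $z(a)$ adjacent to $z(b)$?
\item\label{q:same} For $a>b>c$: is $y(a,b)$ adjacent to $y(a,c)$?
\item\label{q:apart} For $a>b>c>d$: is $y(a,b)$ adjacent to $y(c,d)$?
\item\label{q:nested} For $a>b>c>d$: is $y(a,d)$ adjacent to $y(b,c)$?
\item\label{q:trace} For $a>b>c>d$: which positions in the enumeration of $X_d(y(b,c))$ hold neighbors of $z(a)$?
\end{enumerate}
Each question has at most $2^k$ possible answers.
By Ramsey's theorem, there is $J\subseteq I$ of size $2k+3$ on which each question has a constant answer.
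The answers to \ref{q:z}--\ref{q:nested} are negative, because a positive answer would give a clique of size $k+1$.
To see this, use $k+1$ single indices for \ref{q:z}, $k+1$ pairs with a common first entry for \ref{q:same}, $k+1$ disjoint consecutive pairs for \ref{q:apart}, and $k+1$ nested pairs for \ref{q:nested}.

For $a>b$ in $J$, the arc $p\dn z(a)$ is $b$-good by \ref{q:z}.
So Lemma~\ref{lem:peel}~\ref{peel:order} gives $z(b)\prec z(a)$.
By \eqref{eq:levels}, \ref{q:z}, and Lemma~\ref{lem:in}, at most one of the vertices $z(a)$ with $a\in J$ is an in-neighbor of $u$, and all others are out-neighbors of $u$.
As $|J|\geq 7$, we can choose $a>b>c>d>e>f$ in $J$ such that $u\to z(i)$ for each of these six indices $i$.

\medskip\noindent\emph{Step 3: an induced copy of $P$.}
Let
\[z_1=z(a),\quad y_1=y(a,b),\qquad z_2=z(c),\quad y_2=y(c,f),\qquad z_3=z(d),\quad t=y(d,e).\]
We have $t\prec z_3\prec z_2\prec z_1\prec u$.
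The vertices $z_1,z_2,z_3$ are pairwise non-adjacent out-neighbors of $u$, and $u$ is non-adjacent to $t$ by \eqref{eq:levels}.
Applying Lemma~\ref{lem:out} to the arc $z_3\dn t$, once with $y=z_1$ and once with $y=z_2$, we obtain
\[z_1\dn t\qquad\text{and}\qquad z_2\dn t.\]

The vertices $p$, $z_1$, and $y_1$ lie in $B_c$.
The arc $p\dn z_1$ is $c$-good by \ref{q:z}, and the arc $z_1\dn y_1$ is $c$-good by \ref{q:same}.
Since $z_2=\lambda_c(p)$, Lemma~\ref{lem:peel}~\ref{peel:private} shows that
\begin{equation}
\label{eq:z2y1}
\text{$z_2\prec y_1$, and $z_2$ is non-adjacent to $y_1$.}
\end{equation}

The vertices $z_2$ and $t$ lie in $B_f$.
By \ref{q:nested}, $t$ is non-adjacent to $y_2=\lambda_f(z_2)$, so the arc $z_2\dn t$ is $f$-good.
Lemma~\ref{lem:peel}~\ref{peel:escape} gives $x\in X_f(t)$ such that
\begin{equation}
\label{eq:x}
\text{$t\dn x$, and $x$ is adjacent to neither $z_2$ nor $y_2$.}
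\end{equation}
The tuples $(a,d,e,f)$ and $(c,d,e,f)$ have the same answer to \ref{q:trace}, so $x$ is also non-adjacent to $z_1$.

Now $t$ and $y_1$ are out-neighbors of $z_1$, they are non-adjacent by \ref{q:apart}, and $x\prec t\prec z_2\prec y_1$.
Lemma~\ref{lem:out}, with $z_1$ as the common in-neighbor, gives $y_1\dn x$.
We have found
\[y_2\leftarrow z_2\to t\to x\leftarrow y_1.\]
The vertices $x,t,z_2,y_1$ are distinct, as they form a chain in $\prec$.
The vertex $y_2$ differs from $t,z_2,y_1$, which lie in $B_f$, and it differs from $x$, which is adjacent to $t$.
None of the six possible chords is present:
\begin{itemize}
\item $y_2t$ is absent by \ref{q:nested};
\item $y_2x$ and $z_2x$ are absent by \eqref{eq:x};
\item $z_2y_1$ is absent by \eqref{eq:z2y1};
\item $ty_1$ and $y_2y_1$ are absent by \ref{q:apart}.
\end{itemize}
So $G$ contains an induced copy of $P$, a contradiction.
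\end{proof}

\section{Concluding remarks}

All the examples in Theorem~\ref{thm:known} and Proposition~\ref{prop:obstruction} are triangle-free.
Consequently, an oriented path $H$ is $\chi$-bounding as soon as the triangle-free $H$-free oriented graphs have bounded chromatic number.

The bound that our proof gives for $P$-free graphs grows very quickly, because $n$ is obtained from Ramsey's theorem for $k$-element sets.
We do not know whether a bound polynomial in $\omega$ holds.

Theorem~\ref{thm:paths} also restricts the $\chi$-bounding oriented trees, since every path in such a tree must be a subpath of $P$.
In particular, the diameter is at most $4$.
If it equals $4$, then the center has exactly one in-neighbor and one out-neighbor that are not leaves, and a leaf at the center would create $\fw\bw\fw$.
So the tree arises from $P$ by replacing each end by several copies of it.
We have not decided whether these larger trees are $\chi$-bounding.
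The first obstacle is Lemma~\ref{lem:anchor}, in which a maximal clique supplies only one non-neighbor $q'$ where several would be needed.

\end{document}
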